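\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Coro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\D}[1]{{\mathscr D}(#1)}
\newcommand{\Db}[1]{{\mathscr D}^b(#1)}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\gd}{{\rm gl.dim}}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\lra}{\longrightarrow}

\title{Quasi-heredity and recollements under extension\\ of the ground field}
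\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a field $k$ such that
$A/\rad A$ is separable. We find all possibilities for the class of
extension fields $F$ over which $A$ becomes quasi-hereditary. This
class consists of the fields over which some finite \'etale
$k$-scheme has a point, and every finite \'etale $k$-scheme occurs.
Consequently, quasi-heredity descends along all extensions of $k$ if
and only if $k$ is separably closed, and over $\IQ$ it violates the
local-global principle. We also prove that every sufficiently long
cyclic covering of a positively graded algebra of finite global
dimension is glued from two triangular algebras by a recollement.
For each non-trivial cyclic extension $K/k$, this yields a
geometrically connected, derived simple $k$-algebra which acquires a
full exceptional sequence over $K$.
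\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

Many homological properties of a finite-dimensional algebra can be
tested after a separable extension of the ground field. This is so for
the global dimension and for finite representation type \cite{JL}, and
for being derived equivalent to a hereditary algebra \cite{Li}.
Quasi-heredity is of a different kind: it asks for the existence of a
chain of ideals, and this chain is usually not unique. A chain
survives separable extension of scalars. The problem considered here
is the converse one. If an algebra is quasi-hereditary over a larger
field, over which fields is it quasi-hereditary?

Quasi-hereditary algebras were introduced by Cline, Parshall and Scott
\cite{CPS1}, and their ring theory was developed by Dlab and Ringel
\cite{DR}. Their derived categories are built from those of division
algebras by recollements in the sense of \cite{BBD}; at the opposite
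extreme are the derived simple algebras, see \cite{Happel,AKLY}. The
known descent theorems for such decompositions assume that the
decomposition is invariant under the group. This applies to the
results of Elagin on semiorthogonal decompositions \cite{Elagin}, of
Ballard, Duncan and McFaddin on exceptional collections \cite{BDM},
and of Rodriguez Rasmussen on quasi-hereditary skew group algebras
\cite{RR}. For varieties an invariant decomposition need not exist,
as is shown by the del Pezzo surfaces studied by Auel and Bernardara
\cite{AB}. For these surfaces, the Galois lattice $K_0$ need not have a
permutation basis. That obstruction is absent for an algebra, since
the Galois group permutes the simple modules.

The aim of this paper is to solve the descent problem for
quasi-heredity, with no invariance hypothesis. To our knowledge,
neither a proof of descent nor a counterexample has been recorded.

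\begin{Def}\rm\label{def:heredity}\cite{CPS1,DR}
A nonzero ideal $I$ of a finite-dimensional algebra $A$ is a
\emph{heredity ideal} if
\begin{enumerate}
\item $I^2=I$ and $I(\rad A)I=0$;
\item $I$ is projective as a right $A$-module.
\end{enumerate}
A \emph{heredity chain} is a chain of ideals
$0=I_0\subset I_1\subset\cdots\subset I_m=A$ in which each
$I_j/I_{j-1}$ is a heredity ideal of $A/I_{j-1}$. The algebra is
\emph{quasi-hereditary} if it has a heredity chain.
\end{Def}

For a field extension $F/k$, put $A_F=A\otimes_kF$. We call $A$
\emph{geometrically connected} if it remains indecomposable as an
algebra over a separable closure of $k$.

\begin{Theo}\label{thm:main}
Let $k$ be a field. Consider the following condition on a
finite-dimensional $k$-algebra $A$ and a finite \'etale $k$-scheme $Z$:
\begin{equation}\label{eq:main}
 A_F\text{ is quasi-hereditary}\iff Z(F)\neq\emptyset,
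 \qquad\text{for every field extension }F/k.
\end{equation}

$(1)$ For every $A$ with $A/\rad A$ separable, there is a scheme $Z$,
possibly empty, satisfying \eqref{eq:main}.

$(2)$ For every nonempty $Z$, there is a geometrically connected
algebra $A$ of finite global dimension, with $A/\rad A$ separable,
satisfying \eqref{eq:main}.
\end{Theo}

The first part is a direct application of Galois descent: $Z$ is the
finite Galois set of all heredity chains over a separable closure.

The second part is the substance of the theorem. To a finite set $X$
with at least two elements we attach an algebra $\Lambda(X)$ on which
the symmetric group of $X$ acts. Its heredity ideals are indexed by
$X$. A single commutativity relation prevents two of them from being
used at the same time, and zero relations prevent the use of any other
vertex. Once one point $x\in X$ has been chosen, all these obstacles
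can be removed by heredity ideals which are invariant under the
stabiliser of $x$. Thus a group of permutations preserves a heredity
chain exactly when it fixes a point of $X$. The algebra $A$ is the
corresponding Galois form of $\Lambda(X)$.

It follows that quasi-heredity descends along all extensions of $k$
precisely when $k$ is separably closed
(Corollary~\ref{cor:dichotomy}). More generally, the subgroups of a
Galois group whose fixed fields make an algebra quasi-hereditary can
form any family closed under conjugation and passage to subgroups
(Corollary~\ref{cor:families}).

One might hope that descent is restored when heredity chains are
replaced by arbitrary recollements of derived categories. This is not
the case. We show that the long cyclic coverings of a positively
graded algebra of finite global dimension always have full exceptional
sequences (Theorem~\ref{thm:covering}), and deduce the following.

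\begin{Theo}\label{thm:derived}
Let $K/k$ be a cyclic Galois extension of degree $N\geq2$. There is a
geometrically connected $k$-algebra $A$ of dimension $8N$ and global
dimension three such that

$(1)$ $A$ is derived simple, and $\Db{A}$ has no exceptional object;

$(2)$ $\D{A_K}$ is a recollement of the derived categories of two
nonzero triangular algebras, and $\Db{A_K}$ has a full exceptional
sequence.
\end{Theo}

This algebra is a twisted version of an algebra from the family studied
by Happel \cite{Happel}. The use of its Euler form to exclude
exceptional objects is the argument of Bondal and Kuznetsov; see
\cite{Kuznetsov}. The coverings of this particular algebra are gentle,
so their full exceptional sequences can also be obtained from Chang
and Schroll \cite{CS}. We do not determine all possible classes of
fields over which an algebra has a full exceptional sequence.

The examples show that quasi-heredity fails to descend already for
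three simple modules and radical cube zero
(Example~\ref{ex:three}). We also obtain a $\IQ$-algebra which is
quasi-hereditary over every completion of $\IQ$ but not over $\IQ$
(Example~\ref{ex:hasse}), and an algebra over $\IZ[1/2]$ whose
reduction modulo $p$ is quasi-hereditary exactly when
$p\equiv1\pmod4$ (Example~\ref{ex:primes}).

Section~\ref{sec:prelim} contains conventions and the facts on
heredity ideals, recollements and Galois forms that we use.
Theorems~\ref{thm:main} and~\ref{thm:derived} are proved in
Section~\ref{sec:main}, and the examples are given in
Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and collect some standard facts.

\subsection{Notation}

Algebras are finite-dimensional over a field unless stated otherwise,
and modules are right modules. We write $\D{A}$ for the unbounded
derived category of all $A$-modules, and $\Db{A}$ for the bounded
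derived category of the finite-dimensional ones. Paths in a quiver are
composed from left to right. For a set $W$ of vertices, put
$e_W=\sum_{w\in W}e_w$. An algebra $kQ/R$, with $R$ admissible, is
\emph{triangular} if $Q$ has no oriented cycles.

Fix a separable closure $k_s$ of $k$ and put $\Gamma_k=\Gal(k_s/k)$.
For each extension $F/k$ fix a separable closure $F_s$ and an
embedding $k_s\subseteq F_s$ over $k$. This gives a homomorphism
$\Gamma_F\to\Gamma_k$. Finite \'etale $k$-schemes $Z$ correspond to
finite sets $Z(k_s)$ with a continuous action of $\Gamma_k$, and
\begin{equation}\label{eq:points}
 Z(F)=Z(k_s)^{\Gamma_F}.
\end{equation}

\subsection{Heredity ideals and recollements}

Every idempotent ideal of $A$ has the form $AeA$ for an idempotent
$e$, and is determined by its image in $A/\rad A$. Hence idempotent
ideals correspond to sets of isomorphism classes of simple modules.
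For $A=kQ/R$ they are the ideals $Ae_WA$. All members of a heredity
chain are idempotent, since $I_j=I_j^2+I_{j-1}$ and, inductively,
$I_{j-1}=I_{j-1}^2\subseteq I_j^2$. Quasi-hereditary algebras have
finite global dimension \cite{CPS1,DR}.

We use the following form of a criterion of Dlab and Ringel \cite{DR}.

\begin{Lem}\label{lem:criterion}
Let $\Lambda=kQ/R$ with $R$ admissible, and let $W$ be a nonempty set
of vertices. Then $\Lambda e_W\Lambda$ is a heredity ideal if and only
if $e_W(\rad\Lambda)e_W=0$ and the multiplication map
\[
 \mu:\bigoplus_{w\in W}\Lambda e_w\otimes_ke_w\Lambda\lra\Lambda
\]
is injective.
\end{Lem}

\begin{proof}
Put $e=e_W$ and $I=\Lambda e\Lambda$. Clearly $I(\rad\Lambda)I=0$ if
and only if $e(\rad\Lambda)e=0$. Assume this. The source of $\mu$ is a
direct sum of modules $e_w\Lambda$ with $w\in W$, and the image is $I$.
So $I$ is projective if $\mu$ is injective. Conversely, if $I$ is
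projective, then $\ker\mu$ is a direct summand of the source. Since
$e\Lambda e=\bigoplus_wke_w$, the map $\mu$ is injective after right
multiplication by $e$. Thus $(\ker\mu)e=0$, and hence $\ker\mu=0$.
\end{proof}

In particular, if no arrow ends in $W$, or no arrow starts in $W$,
then $\Lambda e_W\Lambda$ is a heredity ideal.

For recollements we refer to \cite{BBD}. A $k$-algebra $A$ is
\emph{derived simple} if $\D{A}$ is not a recollement of $\D{B}$ and
$\D{C}$ for nonzero $k$-algebras $B$ and $C$, which are not assumed to
be finite-dimensional. We need two known results.

\smallskip
(a) \cite{AKLY} If $A$ is finite-dimensional and $\D{A}$ is a
recollement of $\D{B}$ and $\D{C}$, then $B$ and $C$ are
finite-dimensional, and the number of simple $A$-modules is the sum of
the corresponding numbers for $B$ and $C$. If $\gd A<\infty$, then $B$
and $C$ have finite global dimension.

\smallskip
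(b) \cite{CPS2} Let $I=\Lambda e\Lambda$ for an idempotent $e$, and
suppose that $\Tor_m^\Lambda(\Lambda/I,\Lambda/I)=0$ for $m>0$. Then
$\D{\Lambda/I}\to\D{\Lambda}$ is fully faithful, and $\D{\Lambda}$ is a
recollement of $\D{\Lambda/I}$ and $\D{e\Lambda e}$.

\smallskip
Let $\gd A<\infty$. An object $E\in\Db{A}$ is \emph{exceptional} if
$\End(E)$ is a division algebra and $\Hom(E,E[m])=0$ for $m\neq0$. A
sequence $(E_1,\dots,E_n)$ of exceptional objects is an
\emph{exceptional sequence} if $\Hom(E_i,E_j[m])=0$ for $i>j$ and all
$m$. It is \emph{full} if it generates $\Db{A}$ as a triangulated
category.

\subsection{Galois forms}\label{sec:forms}

\begin{Lem}\label{lem:base-change}
Suppose that $A/\rad A$ is separable over $k$, and let $F/k$ be a field
extension. Then $\gd A_F=\gd A$. Moreover, a chain $(I_j)$ of ideals of
$A$ is a heredity chain if and only if $((I_j)_F)$ is a heredity chain
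of $A_F$.
\end{Lem}

\begin{proof}
Separability gives $\rad(A_F)=(\rad A)_F$. For a finite-dimensional
module $M$ it follows that
\[
 \Ext^m_{A_F}(M_F,A_F/\rad A_F)\simeq\Ext^m_A(M,A/\rad A)\otimes_kF.
\]
Thus $M$ and $M_F$ have the same projective dimension, and
$\gd A_F=\gd A$. Also, each condition in
Definition~\ref{def:heredity} holds for $I$ if and only if it holds
for $I_F$. The same applies to every quotient of $A$.
\end{proof}

Let $\Lambda=kQ/R$, and let $\Gamma_k$ act on $\Lambda$, through a
finite continuous quotient, by automorphisms of the quiver $Q$. Let it
act diagonally on $\Lambda\otimes_kk_s$. We call
\[
 A=(\Lambda\otimes_kk_s)^{\Gamma_k}
\]
the associated \emph{Galois form} of $\Lambda$. By Galois descent there
is a $\Gamma_k$-equivariant isomorphism
$A_{k_s}\simeq\Lambda\otimes_kk_s$. The arrow ideal descends to a
nilpotent ideal of $A$ with \'etale quotient. So $A/\rad A$ is
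separable, and the simple $A$-modules correspond to the
$\Gamma_k$-orbits of vertices.

\section{Descent of stratifications}\label{sec:main}

We first prove the two parts of Theorem~\ref{thm:main}, and then turn
to derived categories.

\subsection{The scheme of heredity chains}

Suppose that $A/\rad A$ is separable. The algebra $A_{k_s}$ has only
finitely many idempotent ideals, and each is defined over a finite
extension of $k$. Its heredity chains therefore form a finite set on
which $\Gamma_k$ acts continuously. Let $Z_A$ be the corresponding
finite \'etale $k$-scheme.

\begin{Prop}\label{prop:scheme}
For each extension $F/k$, the heredity chains of $A_F$ are in bijection
with $Z_A(F)$.
\end{Prop}

\begin{proof}
The semisimple quotient of $A_{k_s}$ is a product of matrix algebras
over $k_s$. Hence extension of scalars is a bijection from the
idempotent ideals of $A_{k_s}$ to those of $A_{F_s}$. By
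Lemma~\ref{lem:base-change} it induces a bijection on heredity chains,
and this bijection is $\Gamma_F$-equivariant. The ideals of $A_F$
correspond to the $\Gamma_F$-stable ideals of $A_{F_s}$. Applying
Lemma~\ref{lem:base-change} to $F_s/F$, we see that the heredity chains
of $A_F$ correspond to the $\Gamma_F$-fixed heredity chains of
$A_{F_s}$. Now use \eqref{eq:points}.
\end{proof}

This proves Theorem~\ref{thm:main}(1).

\subsection{Realisation of an arbitrary finite \'etale scheme}

Let $X$ be a finite set with $r\geq2$ elements, and let $T$ be the set
of bijections $t:\{1,\dots,r\}\to X$. The quiver $Q(X)$ has the
vertices
\[
 x\ \ (x\in X),\qquad a,\qquad c,\qquad
 b_{t,i}\ \ (t\in T,\ 1\leq i\leq r-1).
\]
It is convenient to write $b_{t,0}=t(1)$ and $b_{t,r}=a$. The arrows are
\[
\begin{array}{ll}
 u_x:a\to x,\qquad v_x:x\to c,\qquad w_x:c\to x & (x\in X),\\[2pt]
 \beta_{t,i}:b_{t,i-1}\to b_{t,i} & (t\in T,\ 1\leq i\leq r),\\[2pt]
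 \gamma_{t,i}:b_{t,i}\to t(i+1) & (t\in T,\ 1\leq i\leq r-1).
\end{array}
\]
Thus each $t$ gives a path $t(1)\to b_{t,1}\to\cdots\to b_{t,r-1}\to a$,
whose inner vertices send arrows to $t(2),\dots,t(r)$, respectively.
There is no arrow between two vertices of $X$.

\begin{Def}\rm\label{def:Lambda}
The algebra $\Lambda(X)$ is the quotient of $kQ(X)$ by the relations
\begin{enumerate}
\item[(R1)] $\alpha\delta=0$ for every path $\alpha\delta$ of length
      two which ends in $X$;
\item[(R2)] $u_xv_x=u_yv_y$ for all $x,y\in X$.
\end{enumerate}
\end{Def}

The group $\Sym(X)$ acts on $T$ by composition, and hence on $Q(X)$ and
on $\Lambda(X)$. It fixes $a$ and $c$.

Call a path \emph{allowed} if none of its arrows, except possibly the
first, ends in $X$. These are the paths which are nonzero modulo (R1).
There are finitely many of them, because the full subquiver on the
complement of $X$ has no oriented cycles. If $V$ is a set of vertices
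with $V\cap X\neq\emptyset$, call a path \emph{$V$-reduced} if it is
allowed, avoids $V$, and is not one of the paths $u_yv_y$.

\begin{Lem}\label{lem:basis}
Put $\Lambda=\Lambda(X)$.

$(1)$ A basis of $\Lambda$ is obtained from the allowed paths by
identifying the $r$ paths $u_xv_x$ with each other.

$(2)$ If $V\cap X\neq\emptyset$, then the $V$-reduced paths form a basis
of $\Lambda_V:=\Lambda/\Lambda e_V\Lambda$.

$(3)$ Let $V$ be as in $(2)$, and let $W$ be a nonempty set of vertices
disjoint from $V$. Suppose that
\begin{enumerate}
\item[\rm(i)] no non-trivial $V$-reduced path both starts and ends in $W$;
\item[\rm(ii)] if $p$ and $q$ are $V$-reduced, and $p$ ends at a vertex
      of $W$ at which $q$ starts, then $pq$ is $V$-reduced.
\end{enumerate}
Then $e_W$ generates a heredity ideal of $\Lambda_V$.
\end{Lem}

\begin{proof}
(1) Modulo (R1), the path $u_xv_x$ is annihilated on both sides by all
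arrows: $u_x$ ends in $X$, and so does every arrow starting at $c$.
Hence the differences $u_xv_x-u_yv_y$ already span an ideal modulo (R1).

(2) The ideal $\Lambda e_V\Lambda$ is spanned by the images of the
allowed paths which meet $V$. These images include the common value of
the paths $u_yv_y$. Now apply (1).

(3) By (i), $e_W(\rad\Lambda_V)e_W=0$. Subpaths of $V$-reduced paths
are $V$-reduced. So, by (i), a product $pq$ as in (ii) meets $W$ exactly
once, and therefore determines $p$ and $q$. Thus the multiplication map
of Lemma~\ref{lem:criterion} sends a basis injectively into a basis.
\end{proof}

\begin{Lem}\label{lem:first}
The heredity ideals of $\Lambda=\Lambda(X)$ are precisely the ideals
$\Lambda e_x\Lambda$ with $x\in X$.
\end{Lem}

\begin{proof}
Let $x\in X$. An allowed path $p$ ending at $x$ is either trivial or a
single arrow, and such an arrow starts outside $X$. Hence
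$e_x(\rad\Lambda)e_x=0$. An allowed path $q$ starting at $x$ has no
arrow ending in $X$. So $pq$ is allowed, and it determines $p$ and $q$.
Only one of these products is of the form $u_yv_y$. By
Lemma~\ref{lem:basis}(1) the products are linearly independent, and
Lemma~\ref{lem:criterion} shows that $\Lambda e_x\Lambda$ is a heredity
ideal.

Conversely, suppose that $\Lambda e_W\Lambda$ is a heredity ideal, so
that the map $\mu$ of Lemma~\ref{lem:criterion} is injective. Every
vertex outside $X$ is the target of an arrow $\alpha$ and the source of
an arrow $\delta$ ending in $X$. Indeed, for $a$, $c$ and $b_{t,i}$ we
may take
\[
 (\alpha,\delta)=(\beta_{t,r},u_x),\qquad (v_x,w_x),\qquad
 (\beta_{t,i},\gamma_{t,i}),
\]
respectively. If this vertex belonged to $W$, then
$\alpha\otimes\delta$ would be a nonzero element of $\ker\mu$, by (R1).
Thus $W\subseteq X$. If $W$ contained distinct points $x$ and $y$, then
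$u_x\otimes v_x-u_y\otimes v_y$ would be a nonzero element of
$\ker\mu$, by (R2). So $W$ has one element.
\end{proof}

\begin{Lem}\label{lem:chain}
For every $x\in X$, the algebra $\Lambda=\Lambda(X)$ has a heredity
chain which begins with $\Lambda e_x\Lambda$ and is fixed by the
stabiliser of $x$ in $\Sym(X)$.
\end{Lem}

\begin{proof}
For $t\in T$ put $j(t)=t^{-1}(x)$. This number is unchanged when $t$ is
composed with a permutation fixing $x$. We delete the vertices in
stages. At each stage $V$ denotes the set of vertices already deleted,
and we give a set $W$ such that $e_W$ generates a heredity ideal of
$\Lambda_V$. Each $W$ will be invariant under the stabiliser of $x$.
Stages at which $W$ is empty are omitted.

\smallskip
\textbf{Step 1.} Delete $x$, using Lemma~\ref{lem:first}.

\smallskip
\textbf{Step 2.} Delete
\[
 W=\{\,b_{t,j(t)-1}\mid t\in T,\ j(t)\geq2\,\}.
\]
Write $j=j(t)$. The arrow $\gamma_{t,j-1}$ ends at the deleted vertex
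$x$, so the only remaining arrow which starts at $b_{t,j-1}$ is
$\beta_{t,j}$. The $V$-reduced paths starting at $b_{t,j-1}$ are
therefore the initial segments of
$\beta_{t,j}\beta_{t,j+1}\cdots\beta_{t,r}$. They do not meet $W$
again, which gives condition (i) of Lemma~\ref{lem:basis}(3). They
contain no arrow ending in $X$, so appending one of them to a
$V$-reduced path gives an allowed path. This path avoids $V$, and it is
not of the form $u_yv_y$ because it meets $W$. This gives condition
(ii).

\smallskip
\textbf{Step 3.} For $i=1,\dots,r-1$, in this order, delete
\[
 W=\{\,b_{t,i}\mid j(t)\leq i\,\}.
\]
The only arrow of $Q(X)$ ending at $b_{t,i}$ starts at $b_{t,i-1}$. If
$j(t)=i$, that vertex was deleted in Step~1 or Step~2. If $j(t)<i$, it
was deleted at the preceding stage of the present step. Thus no
remaining arrow ends in $W$, and $e_W$ generates a heredity ideal.

At this point every $b_{t,r-1}$ has been deleted: in Step~2 if
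$j(t)=r$, and in the present step otherwise. So no remaining arrow ends
at $a$, and we delete $a$.

\smallskip
\textbf{Step 4.} Delete $W=X\setminus\{x\}$. As $a\in V$, the
$V$-reduced paths are now just the allowed paths avoiding $V$. As in
the proof of Lemma~\ref{lem:first}, such a path ending in $X$ is
trivial or is an arrow starting outside $X$, while such a path starting
in $X$ has no arrow ending in $X$. Conditions (i) and (ii) follow.

\smallskip
\textbf{Step 5.} The remaining vertices are $c$ and the $b_{t,i}$ with
$i\leq j(t)-2$. The only remaining arrows are of the form
$\beta_{t,i}$. Delete $c$, and then delete the remaining $b_{t,i}$ for
$i=1,2,\dots$ in turn. At each of these stages no arrow ends in the set
being deleted.

\smallskip
The ideals $\Lambda e_V\Lambda$ obtained in this way form the required
chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Replacing $Z$ by $Z\sqcup Z$ if necessary, we may assume that
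$X=Z(k_s)$ has at least two elements. The action of $\Gamma_k$ on $X$
gives an action on $\Lambda(X)$. Let $A$ be the associated Galois form.
Then $A/\rad A$ is separable, and $A$ is geometrically connected
because $Q(X)$ is connected.

Apply Lemmas~\ref{lem:first} and~\ref{lem:chain} over the field $k_s$.
They show that $A_{k_s}$ is quasi-hereditary, so that $\gd A<\infty$ by
Lemma~\ref{lem:base-change}. The group $\Gamma_k$ acts on the
idempotent ideals of $A_{k_s}$ through its action on the vertices of
$Q(X)$, that is, through $\Sym(X)$. If $\Gamma_F$ fixes a heredity
chain, then it fixes the first nonzero member of that chain, and hence
a point of $X$ by Lemma~\ref{lem:first}. If $\Gamma_F$ fixes a point of
$X$, then it fixes a heredity chain by Lemma~\ref{lem:chain}. Thus
$Z_A(F)\neq\emptyset$ if and only if $Z(F)\neq\emptyset$, and
Proposition~\ref{prop:scheme} completes the proof.
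\end{proof}

\begin{Coro}\label{cor:dichotomy}
The following conditions on a field $k$ are equivalent.

$(1)$ $k$ is separably closed.

$(2)$ If $A/\rad A$ is separable over $k$ and $A_F$ is quasi-hereditary
for some extension $F/k$, then $A$ is quasi-hereditary.
\end{Coro}

\begin{proof}
Over a separably closed field, every nonempty finite \'etale scheme has
a rational point. So (1) implies (2) by Theorem~\ref{thm:main}(1). If
$L\neq k$ is a finite separable extension of $k$, apply
Theorem~\ref{thm:main}(2) to $Z=\Spec L$. Then $A_L$ is
quasi-hereditary and $A$ is not.
\end{proof}

\begin{Coro}\label{cor:families}
Let $K/k$ be a finite Galois extension with group $G$. A set
$\mathscr F$ of subgroups of $G$ has the form
\[
 \{\,H\leq G\mid A_{K^H}\text{ is quasi-hereditary}\,\}
\]
for some $k$-algebra $A$ with $A/\rad A$ separable if and only if it is
closed under conjugation and under passage to subgroups.
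\end{Coro}

\begin{proof}
Conjugate fields give isomorphic rings, and quasi-heredity ascends by
Lemma~\ref{lem:base-change}. So the closure properties are necessary.
Conversely, if $\mathscr F$ is empty, take $A=k[\varepsilon]/(\varepsilon^2)$.
Otherwise let $Z$ correspond to the $G$-set
$\coprod_{H\in\mathscr F}G/H$. A subgroup has a fixed point on this set
exactly when it belongs to $\mathscr F$. Now apply
Theorem~\ref{thm:main}(2).
\end{proof}

\subsection{Cyclic coverings and derived simplicity}

In this subsection $B=kQ/R$ is an algebra of finite global dimension,
with $R$ admissible. We assume that the arrows have been given
non-negative integer degrees in such a way that $R$ is homogeneous,
some arrow has positive degree, and the arrows of degree zero form no
oriented cycle. Number the vertices so that arrows of degree zero go
from smaller to larger vertices. Let $\ell\geq1$ be the largest degree
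of a nonzero homogeneous element of $B$. Choose $h$ such that, for each
simple module placed in degree zero, all terms of its minimal graded
projective resolution are generated in degrees at most $h$. In
particular, all arrows have degree at most $h$, and $h\geq1$.

The \emph{cyclic covering} $B^{(N)}$ of $B$ (see \cite{Green}) is the
algebra $\bigoplus_{s\in\IZ/N}\varepsilon_sB$, where the
$\varepsilon_s$ are orthogonal idempotents with sum $1$ and
\begin{equation}\label{eq:covering}
 \varepsilon_sb=b\,\varepsilon_{s+\deg b}
 \qquad\text{for homogeneous }b\in B.
\end{equation}
Its vertices are the pairs $(i,s)$, and its modules are the
$\IZ/N$-graded $B$-modules. Reducing the degrees modulo $N$ turns the
minimal graded projective resolutions of the simple $B$-modules into
minimal projective resolutions of the simple $B^{(N)}$-modules. Hence
$\gd B^{(N)}=\gd B$.

\begin{Theo}\label{thm:covering}
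Let $N\geq\ell+h$. Put $\Lambda=B^{(N)}$,
$e=\varepsilon_0+\dots+\varepsilon_{h-1}$ and $I=\Lambda e\Lambda$.
Then $e\Lambda e$ and $\Lambda/I$ are nonzero triangular algebras, and
$\D{\Lambda}$ is a recollement of $\D{\Lambda/I}$ and $\D{e\Lambda e}$.
Moreover, $\Db{\Lambda}$ has a full exceptional sequence.
\end{Theo}

\begin{proof}
Represent residues modulo $N$ by $0,\dots,N-1$, and order the vertices
$(i,s)$ first by $s$ and then by $i$.

Consider a non-trivial path which is nonzero in $\Lambda$ and goes from
$(i,s)$ to $(j,s')$, where $s,s'<h$. Its degree $d$ satisfies
$s+d\leq h-1+\ell<N$. So $s'=s+d$, and the path goes strictly upwards
in our order. Thus $e\Lambda e$ is triangular.

The algebra $\Lambda/I$ has the vertices $(i,s)$ with $h\leq s<N$. An
arrow starting at such a vertex has degree $d\leq h$. Either $s+d<N$,
and the arrow goes upwards, or $N\leq s+d<N+h$, and the arrow lies in
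$I$. So $\Lambda/I$ is triangular as well. Both algebras are nonzero,
because $1\leq h<N$.

Next let $P$ be an indecomposable $\IZ$-graded projective $B$-module
generated in a degree $d$ with $h\leq d<N+h$. Regard $P$ as a
$\Lambda$-module. We claim that
\begin{equation}\label{eq:truncation}
 PI=P_{\geq N}.
\end{equation}
If $d\geq N$, then the generator lies in $Pe$ and both sides equal $P$.
Suppose that $d<N$. The space $Pe$ is the sum of the homogeneous
components whose degrees are congruent to one of $0,\dots,h-1$. Since
$P$ lives in degrees at least $h$, this gives $PI\subseteq P_{\geq N}$.
Conversely, $P_{\geq N}$ is spanned by products of the generator with
paths. As arrows have degree at most $h$, some initial segment of each
such product has its degree in $[N,N+h-1]$, and so lies in $Pe$. This
proves \eqref{eq:truncation}.

Let $S$ be the simple $\Lambda/I$-module at $(i,s)$, where $h\leq s<N$.
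View it as a graded $B$-module in degree $s$, with minimal graded
projective resolution $P^\bullet$. All terms of $P^\bullet$ are
generated in degrees between $s$ and $s+h$. By \eqref{eq:truncation},
\[
 P^\bullet\otimes_\Lambda\Lambda/I=P^\bullet/P^\bullet_{\geq N}.
\]
Truncation of graded modules is exact, so this complex is still a
resolution of $S$. Therefore $\Tor_m^\Lambda(S,\Lambda/I)=0$ for $m>0$.
Induction on length gives $\Tor_m^\Lambda(\Lambda/I,\Lambda/I)=0$ for
$m>0$, and the recollement exists by result (b) of
Section~\ref{sec:prelim}.

Finally, the simple $\Lambda/I$-modules, suitably ordered, form an
exceptional sequence in $\Db{\Lambda/I}$, and hence in $\Db{\Lambda}$.
So do the indecomposable summands of $e\Lambda$. There are no
morphisms from $e\Lambda$ to shifts of $\Lambda/I$-modules, so the first
sequence followed by the second is exceptional. For $M\in\Db{\Lambda}$,
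the complex $Me$ is perfect over the triangular algebra $e\Lambda e$.
Thus $Me\otimes^{\mathbb L}_{e\Lambda e}e\Lambda$ belongs to the
triangulated subcategory generated by the second sequence. The cone of
its natural map to $M$ has cohomology annihilated by $e$, and so
belongs to the subcategory generated by the first. The sequence is
therefore full.
\end{proof}

Let $K/k$ be cyclic of degree $N$, with Galois group generated by
$\sigma$. Define a $k$-algebra $B_\sigma$ on the space $B\otimes_kK$ by
\[
 (b\otimes\lambda)(b'\otimes\lambda')
 =bb'\otimes\sigma^{\deg b'}(\lambda)\lambda'
 \qquad(b'\text{ homogeneous}).
\]
Its radical is $(\rad B)\otimes_kK$, and its semisimple quotient is a
product of copies of $K$, one for each vertex of $Q$.

\begin{Lem}\label{lem:twist}
There is an isomorphism of $K$-algebras
$(B_\sigma)_K\simeq(B^{(N)})_K$. In particular,
$\gd B_\sigma=\gd B$.
\end{Lem}

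\begin{proof}
The subalgebra $K\otimes_kK$ of $(B_\sigma)_K$ is a product of $N$
copies of $K$. Let $\varepsilon_s$ be its primitive idempotent on which
$\lambda\otimes1$ acts as $1\otimes\sigma^{-s}(\lambda)$ for all
$\lambda\in K$. Then
$(\sigma\otimes1)(\varepsilon_s)=\varepsilon_{s+1}$. The rule
$\lambda b=b\,\sigma^{\deg b}(\lambda)$ in $B_\sigma$ now gives
\eqref{eq:covering}, and
$(B_\sigma)_K=\bigoplus_s\varepsilon_sB_K$. The last assertion follows
from Lemma~\ref{lem:base-change}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
Let $B$ have vertices $1$ and $2$, arrows $x,z:1\to2$ of degree zero,
an arrow $y:2\to1$ of degree one, and relations $xy=0=yz$. It has the
basis
\[
 e_1,\ zy;\qquad x,\ z,\ zyx;\qquad y;\qquad e_2,\ yx.
\]
So $\dim B=8$ and $\ell=1$. Write $P_i=e_iB$, let $S_i$ be its top, and
let $\langle1\rangle$ raise degrees by one. Then
$\rad P_1=zB\oplus xB\simeq P_2\oplus S_2$, and there is a minimal
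graded resolution
\[
 0\lra P_2\langle1\rangle\lra P_1\langle1\rangle\lra P_2\lra S_2\lra0.
\]
Hence $\gd B=3$, and we may take $h=1$.

Put $A=B_\sigma$. It has dimension $8N$, two simple modules and global
dimension three. The quiver of $B^{(N)}$ is connected, so $A$ is
geometrically connected. Since $N\geq2=\ell+h$, assertion (2) follows
from Lemma~\ref{lem:twist} and Theorem~\ref{thm:covering}, applied over
$K$.

For (1), consider the Euler form
$\chi(M,M')=\sum_m(-1)^m\dim_k\Hom(M,M'[m])$ on
$K_0(\Db{A})=\IZ[e_1A]\oplus\IZ[e_2A]$. Since
$\chi(e_iA,e_jA)=N\dim_ke_jBe_i$, we have $\chi=N\varphi$, where
$\varphi$ has the matrix
\[
 \begin{pmatrix}2&1\\3&2\end{pmatrix}.
\]
Thus $\varphi$ is unimodular, and $\varphi(v,v)=2(v_1+v_2)^2$ is even
for all $v=(v_1,v_2)$.

Suppose that $E$ is exceptional, with class $v$ and endomorphism
algebra $D$. Then $\chi(v,v)=\dim_kD>0$. Every $\Hom(E,M[m])$ is a
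vector space over $D$, so $\varphi(v,v)$ divides $\varphi(v,v')$ for
all $v'$. Put $g=\gcd(v_1,v_2)$. By unimodularity, $\varphi(v,v')=g$
for some $v'$. As $g^2$ divides $\varphi(v,v)$, we obtain $g=1$ and
$\varphi(v,v)=1$. This contradicts evenness. So $\Db{A}$ has no
exceptional object.

Suppose finally that $\D{A}$ is a recollement of the derived categories
of two nonzero algebras, and let $C$ be the one on the quotient side.
By result (a) of Section~\ref{sec:prelim}, $C$ is finite-dimensional,
has one simple module and has finite global dimension. Hence $C$ is a
matrix algebra over a division algebra. The left adjoint
$j_!:\D{C}\to\D{A}$ of the quotient functor is fully faithful. It
preserves compact objects, because the quotient functor preserves
coproducts. It therefore sends the simple $C$-module to an exceptional
object of $\Db{A}$, which is impossible. Thus $A$ is derived simple.
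\end{proof}

\section{Examples}\label{sec:examples}

We first give two small algebras for which quasi-heredity does not
descend. We then apply Theorem~\ref{thm:main} to arithmetic questions.

\subsection{Small algebras}

\begin{Ex}\label{ex:quadratic}
Let $|X|=2$. For each $x\in X$ there are four allowed paths ending at
$x$ and four starting at $x$. Their products give $32$ paths, two of
which are identified by (R2). Six further allowed paths avoid $X$.
Hence $\dim\Lambda(X)=37$. The non-trivial permutation of $X$ has four
orbits on the vertices. So, for every separable quadratic extension
$L/k$, we obtain a $37$-dimensional $k$-algebra $A$ with four simple
modules such that $A_F$ is quasi-hereditary if and only if $L$ embeds
in $F$ over $k$. In particular, there is a real algebra of dimension
$37$ which is not quasi-hereditary but whose complexification is.
\end{Ex}

\begin{Ex}\label{ex:three}
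Let $L\neq k$ be any finite separable field extension of $k$. There is
a $k$-algebra $A$ with three simple modules and $\rad^3A=0$ which has
no heredity ideal, although $A_{k_s}$ is quasi-hereditary.
\end{Ex}

\begin{proof}
For a finite nonempty set $X$, let $\Lambda'(X)$ have the vertices $x$,
$a_x$, $c_x$ for $x\in X$, and the arrows
\[
 x\to a_x,\qquad c_x\to x,\qquad
 u_{xy}:a_x\to y,\qquad v_{yx}:y\to c_x\qquad(x,y\in X).
\]
Impose (R1), together with the relations
\begin{equation}\label{eq:three}
 u_{xx}v_{xy}=u_{xy}v_{yy}\qquad(x\neq y).
\end{equation}
Every arrow has exactly one end in $X$, so (R1) kills all paths of
length three. The paths of length two with middle vertex in $X$ survive
(R1), and \eqref{eq:three} identifies disjoint pairs of them. The two
paths in a pair have different middle vertices. By
Lemma~\ref{lem:criterion}, each $e_x$ with $x\in X$ therefore generates
a heredity ideal.

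There are no other heredity ideals. Indeed, each vertex outside $X$ is
the middle vertex of a relation (R1), and any two distinct points of
$X$ are the middle vertices of a relation \eqref{eq:three}. So the
second half of the proof of Lemma~\ref{lem:first} applies.

After $x$ has been deleted, no arrow ends at $a_x$ and no arrow starts
at $c_x$. These two vertices can be deleted by heredity ideals, one
after the other. Every relation \eqref{eq:three} which passes through
$x$ starts at $a_x$ or ends at $c_x$, so the resulting algebra is
$\Lambda'(X\setminus\{x\})$. By induction, $\Lambda'(X)$ is
quasi-hereditary.

Now let $X$ be the set of $k$-embeddings of $L$ in $k_s$, and let $A$
be the Galois form of $\Lambda'(X)$. The group $\Gamma_k$ is transitive
on $X$ and has no fixed point there. Thus $A$ has three simple modules,
and no heredity ideal of $A_{k_s}$ is $\Gamma_k$-stable. By the proof
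of Lemma~\ref{lem:base-change}, $A$ has no heredity ideal.
\end{proof}

\subsection{Arithmetic examples}

\begin{Ex}\label{ex:hasse}
Let
\[
 Z=\Spec\bigl(\IQ(\sqrt{13})\times\IQ(\sqrt{17})\times\IQ(\sqrt{221})\bigr).
\]
Then $Z(\IQ)=\emptyset$ and $Z(\mathbb R)\neq\emptyset$. The number
$17$ is a square in $\IQ_2$ and in $\IQ_{13}$, and $13$ is a square in
$\IQ_{17}$. For any other prime $p$, one of $13$, $17$ and
$221=13\cdot17$ is a square modulo $p$, and hence in $\IQ_p$. By
Theorem~\ref{thm:main}(2), there is a geometrically connected
$\IQ$-algebra which is not quasi-hereditary, but becomes
quasi-hereditary over $\mathbb R$ and over every $\IQ_p$.
\end{Ex}

\begin{Ex}\label{ex:primes}
The presentation and the basis of $\Lambda(X)$ are defined over $\IZ$.
Let $\Lambda_{\IZ}$ be the resulting ring for $|X|=2$, and put
\[
 \mathcal A=\bigl(\Lambda_{\IZ}\otimes_{\IZ}\IZ[1/2,\sqrt{-1}]\bigr)^{C_2},
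\]
where the group $C_2$ acts by interchanging the points of $X$ and by
complex conjugation. Since $2$ is invertible, taking invariants
commutes with reduction modulo odd primes. Thus $\mathcal A$ is a free
$\IZ[1/2]$-algebra of rank $37$, and $\mathcal A/p\mathcal A$ is the
Galois form of $\Lambda(X)$ attached to the \'etale
$\mathbb F_p$-algebra $\mathbb F_p[\theta]/(\theta^2+1)$. Every such
fibre has finite global dimension. By the proof of
Theorem~\ref{thm:main}(2), it is quasi-hereditary if and only if
$p\equiv1\pmod4$. In particular, the set of points of $\Spec\,\IZ[1/2]$
at which $\mathcal A$ has a quasi-hereditary fibre is not
constructible.
\end{Ex}

\end{document}
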